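\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\let\Re\relax\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Minimal-mass blowup without profile decompositions]
{Minimal-mass blowup for the mass-critical gKdV equation without profile decompositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Killip, Kwon, Shao, and Visan showed that, granted spacetime bounds for the quintic NLS on the line, a failure of spacetime bounds for
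$$(\partial_t+\partial_x^3)u=\pm\partial_x(u^5)$$
produces an almost periodic blowup solution of minimal mass, which may be taken to be soliton-like, a double cascade, or self-similar. We give a short proof. It follows a single bubble, using weak continuity of the flow, and subtracts that bubble afresh on each of finitely many time intervals. It needs no profile decomposition, no decoupling of nonlinear waves, and no construction of gKdV solutions from NLS solutions.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns real-valued solutions of the generalized Korteweg--de Vries (gKdV) equation
\begin{equation}\label{gkdv}
(\partial_t+\partial_x^3)u=\mu\,\partial_x(u^5),\qquad u(0)=u_0\in L^2(\R),
\end{equation}
with either the defocusing sign $\mu=1$ or the focusing sign $\mu=-1$. The mass $M(f):=\int|f|^2\,dx$ is invariant under the group $G$ of maps
$$
f(x)\mapsto\lambda^{-1/2}f\bigl((x-x_0)/\lambda\bigr),\qquad \lambda>0,\quad x_0\in\R.
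$$
These maps act on solutions if time is dilated by $\lambda^3$. The reflection $u(t,x)\mapsto u(-t,-x)$ is a further symmetry. All of them preserve the norm
$$
\|u\|_{X(I)}:=\|u\|_{L^5_xL^{10}_t(I\times\R)},\qquad\text{and we put}\qquad S_I(u):=\|u\|_{X(I)}^5 .
$$

\begin{definition}[Solutions and blowup]
A \emph{solution} on an interval $I$ is a function in $C(I;L^2)$ that belongs to $X(J)$ for each compact $J\subset I$ and satisfies \eqref{gkdv} in Duhamel form. It \emph{blows up forward} if $S_{[t_0,\sup I)}(u)=\infty$ for some $t_0\in I$. Backward blowup is defined in the same way.
\end{definition}

\begin{theorem}[Local theory, \cite{KPV93}]\label{T:local}
Each real datum in $L^2$ has a unique maximal solution. Its lifespan $I$ is open, its mass is constant, and it blows up at any finite endpoint of $I$. If the mass is small enough, then $I=\R$ and $S_\R(u)\lesssim M(u)^{5/2}$.
\end{theorem}

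Let $L(M)$ be the supremum of $S_I(u)$ over all solutions of mass at most $M$. The \emph{critical mass} is
$$
M_c:=\sup\{M: L(M)<\infty\}\in(0,\infty].
$$
The spacetime-bounds conjecture for \eqref{gkdv}, \cite[Conjecture~1.4]{KKSV}, says that $M_c=\infty$ when $\mu=1$ and that $M_c=M(Q)$ when $\mu=-1$. Here $Q(x)=3^{1/4}\cosh^{-1/2}(2x)$ is the ground state. For either sign, failure of the conjecture implies $M_c<\infty$.

Christ, Colliander, and Tao \cite{CCT} and Tao \cite{Tao} observed that rapidly oscillating solutions of \eqref{gkdv} are modelled by the nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{nls}
-i\partial_sv+\partial_y^2v=\tfrac5{24}\mu|v|^4v .
\end{equation}
Accordingly, we make the following assumption.
\begin{itemize}
\item[(H)] Every solution of \eqref{nls} with $M(v)\le2M_c$ is global and lies in $L^6(\R\times\R)$.
\end{itemize}
This is the hypothesis of \cite{KKSV}, except that we ask for no uniformity in the $L^6$ bound.

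\begin{definition}[Almost periodicity]\label{D:ap}
A solution $u$ on $I$ is \emph{almost periodic modulo symmetries} if one can find $N(t)>0$ and $x(t)\in\R$ such that, for each $\eps>0$, some $C(\eps)<\infty$ gives
$$
\int_{|x-x(t)|\ge C(\eps)/N(t)}|u(t,x)|^2\,dx+\int_{|\xi|\ge C(\eps)N(t)}|\hat u(t,\xi)|^2\,d\xi\le\eps\quad\text{for all }t\in I.
$$
\end{definition}

Our purpose is to reprove the two main results of Killip, Kwon, Shao, and Visan, \cite[Theorems~1.11 and~1.13]{KKSV}.

\begin{theorem}[Existence of a minimal solution]\label{T:reduct}
Fix $\mu=\pm1$. Suppose that $M_c<\infty$ and that {\rm(H)} holds. Then \eqref{gkdv} has a maximal solution of mass $M_c$ that blows up in both time directions and is almost periodic modulo symmetries.
\end{theorem}

\begin{theorem}[Three scenarios]\label{T:three}
The solution in Theorem~\ref{T:reduct} can be chosen so that its lifespan $I$ and its frequency scale $N(t)$ are of one of the following types.
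\begin{itemize}
\item[I.] Soliton-like: $I=\R$ and $N\equiv1$.
\item[II.] Double high-to-low cascade: $I=\R$, $N$ is bounded, and $\liminf N(t)=0$ both as $t\to+\infty$ and as $t\to-\infty$.
\item[III.] Self-similar: $I=(0,\infty)$ and $N(t)=t^{-1/3}$.
\end{itemize}
\end{theorem}

\begin{remark}
Hypothesis (H) has since been verified by Dodson \cite{D:foc,D:defoc}. The conjecture for \eqref{gkdv} was proved by Dodson \cite{D:kdv} for $\mu=1$, and a proof for $\mu=-1$ is given in the recent preprint of Zhang, Liu, and Li \cite{ZLL}. Both of these gKdV arguments start from Theorem~\ref{T:reduct}. We use none of these results.
\end{remark}

The proof in \cite{KKSV} follows the concentration-compactness scheme of \cite{KM,Keraani,TVZ}. The data are expanded by Shao's linear profile decomposition \cite{Shao}. Each profile is assigned a nonlinear wave, these waves are shown to decouple, and their sum is treated as an approximate solution. For an oscillatory profile, the wave has to be built from a solution of \eqref{nls}. This requires persistence of regularity and stability for NLS, a corrector for the nonresonant terms, and the Schr\"odinger maximal estimate. The later compactness arguments in \cite{DG,MS,ZLL} also work with profiles.

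Our argument runs as follows. Take solutions $u_n$ of asymptotically critical mass whose $X$ norms diverge, and extract one nonzero weak limit $V(0)$ from their data. Let $V$ be its evolution under \eqref{gkdv}, or under \eqref{nls} if the bubble oscillates. If $V$ did not blow up, we could cut time into finitely many intervals, on each of which the \emph{free} evolution of the bubble is small. Subtracting the bubble at the start of such an interval leaves data of subcritical mass, so $u_n$ stays bounded on that interval. Weak continuity of the flow then shows that the bubble is still present, with the same mass, at the start of the next interval. After finitely many steps $u_n$ is bounded for all positive times, which is absurd. So $V$ blows up. By (H) it solves \eqref{gkdv}, and by minimality it carries all of the mass.

Thus we never need to know how the bubble interacts with the rest of the solution in a critical norm. Moreover, NLS enters only as the equation satisfied by a weak limit, so the nonresonant terms disappear by the Riemann--Lebesgue lemma. The method does not recover the approximation theorem for oscillatory data in \cite[\S4]{KKSV}; it makes that theorem unnecessary.

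Several of the ideas have earlier sources. Removing a dispersed bubble in order to lower a conserved quantity is Bourgain's induction on energy \cite{Bourgain}. Weak continuity of flows has been derived from local smoothing in \cite{CK,GM}, and it is central to the work of Martel and Merle \cite{MM} on \eqref{gkdv} in $H^1$. The oscillatory coordinates are those of \cite{CCT,Tao}. What we add is the repeated removal of one bubble along its weak limit, together with weak continuity in the oscillatory regime.

Section~\ref{S:lemmas} contains the linear theory, including a proof that a bubble exists. Section~\ref{S:stab} treats stability and Section~\ref{S:weak} weak continuity. Theorems~\ref{T:reduct} and~\ref{T:three} are proved in Sections~\ref{S:reduct} and~\ref{S:three}. Apart from textbook harmonic analysis, we quote only Theorem~\ref{T:local}, its counterpart for NLS, and the standard linear estimates.

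\section{Notation and linear lemmas}\label{S:lemmas}

\subsection{Notation and standard estimates}
We write $A\lesssim B$ for $A\le CB$, and $A\sim B$ for $A\lesssim B\lesssim A$. Constants never depend on the index $n$ of a sequence. The Fourier transform is unitary, $D:=|\partial_x|$, and $Y(J):=L^1_xL^2_t(J\times\R)$. H\"older's inequality bounds the $Y$ norm of a product of five functions by the product of their $X$ norms.

\begin{lemma}[Airy estimates, \cite{KPV91,KPV93,KPV00}]\label{L:airy}
We have $\|D^{-1/4}e^{-t\partial_x^3}f\|_{L^4_xL^\infty_t}\lesssim\|f\|_2$. If $z$ solves $(\partial_t+\partial_x^3)z=\partial_xF$ on $J$ in Duhamel form, with $z(t_0)\in L^2$ and $F\in Y(J)$, then $z\in C(J;L^2)$ and
$$
\|z\|_{L^\infty_tL^2_x}+\|z\|_{X(J)}+\|D^{1/6}z\|_{L^6_{t,x}}\lesssim\|z(t_0)\|_2+\|F\|_{Y(J)} .
$$
\end{lemma}

As in \cite{KKSV}, complex interpolation gives, for any interval $J$,
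\begin{equation}\label{interp}
\|e^{-t\partial_x^3}f\|_{X(J)}\lesssim\|f\|_2^{2/5}\|D^{1/6}e^{-t\partial_x^3}f\|_{L^6(J\times\R)}^{3/5}.
\end{equation}
Indeed, consider $e^{\zeta^2}D^\zeta e^{-t\partial_x^3}f$ on the strip $-\frac14\le\Re\zeta\le\frac16$. Use the maximal estimate on the left edge, and the $L^6_x$ bounds for imaginary powers of $D$ on the right edge.

For disjoint intervals $J_k\subset J$, Minkowski's inequality gives $\sum_k\|F\|_{Y(J_k)}^2\le\|F\|_{Y(J)}^2$. The norm also depends continuously on the endpoints. Hence, for any $\delta>0$,
\begin{equation}\label{divide}
J\text{ splits into at most }1+\delta^{-2}\|F\|_{Y(J)}^2\text{ intervals }J_k\text{ with }\|F\|_{Y(J_k)}\le\delta .
\end{equation}
Taking $F=u^5$ gives a corresponding subdivision for the $X$ norm.

For \eqref{nls} we use the following facts; see \cite{Caz,CW}. If $(-i\partial_s+\partial_y^2)v=F$ in Duhamel form, then $\|v\|_{C_sL^2_y}+\|v\|_{L^6_{s,y}}\lesssim\|v(s_0)\|_2+\|F\|_{L^{6/5}_{s,y}}$. Each datum in $L^2$ has a unique maximal solution that is continuous in $L^2$ and lies in $L^6_{s,y}$ on compact time intervals. Its mass is constant, and its $L^6_{s,y}$ norm diverges at any finite endpoint of its lifespan.

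\subsection{Frames}
The following notation lets us treat oscillatory and non-oscillatory bubbles together.

\begin{definition}
A \emph{frame} is a sequence $\xi_n\ge0$ that is either \emph{stationary}, meaning $\xi_n\equiv0$, or \emph{oscillatory}, meaning $1\le\xi_n\to\infty$. It determines the following objects.
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{l|c|c}
 & stationary & oscillatory\\ \hline
constants $a_n$, $\sigma$ & $1$, $1$ & $3\xi_n$, $2$\\
symbol of $E_n(s)$ & $e^{is\eta^3}$ & $e^{is(\eta^2+\eta^3/(3\xi_n))}$\\
symbol of $E(s)$ & $e^{is\eta^3}$ & $e^{is\eta^2}$\\
\emph{limit equation} & \eqref{gkdv} & \eqref{nls}\\
norm $Z(J)$ & $X(J)$ & $L^6(J\times\R)$
\end{tabular}
\end{center}
We always use the variables
$$
s=a_nt,\qquad y=x+3\xi_n^2t,\qquad\theta_n=\xi_nx+\xi_n^3t ,
$$
so that $ds\,dy=a_n\,dt\,dx$. The \emph{envelope} of a real function $u_n(t,x)$ is
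$$
U_n(s,y):=\sigma e^{-i\theta_n}u_n(t,x).
$$
\end{definition}

In the stationary frame, envelopes and their limits are real. In the oscillatory frame, $\theta_n=\xi_ny-\frac23\xi_n^2s$, so the Riemann--Lebesgue lemma applies to nonzero powers of $e^{i\theta_n}$, either in $y$ or in $(s,y)$. In both frames $E(s)$ is the free group of the limit equation, and $E_n(s)\to E(s)$ strongly, locally uniformly in $s$. Expanding $(\xi_n+\eta)^3$ shows that
\begin{equation}\label{conj}
e^{-t\partial_x^3}(e^{i\xi_nx}\phi)=e^{i\theta_n}[E_n(s)\phi](y).
\end{equation}

\begin{lemma}[Free evolution of a bubble]\label{L:free}
For any frame, any $\phi\in L^2$, and any intervals $J_n$,
$$
\|e^{-t\partial_x^3}(e^{i\xi_nx}\phi)\|_{X(J_n/a_n)}\lesssim\|\phi\|_2^{2/5}\|E(\cdot)\phi\|_{Z(J_n)}^{3/5}+o(1),
$$
with an absolute implicit constant.
\end{lemma}

\begin{proof}
In the stationary frame this follows from Lemma~\ref{L:airy}. In the oscillatory frame, set
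$$
H_n(s,y):=a_n^{-1/6}e^{-i\theta_n}D^{1/6}e^{-t\partial_x^3}(e^{i\xi_nx}\phi).
$$
By \eqref{interp} and a change of variables, it suffices to show that $H_n\to3^{-1/6}E(s)\phi$ in $L^6(\R^2,ds\,dy)$. The maps $\phi\mapsto H_n$ are uniformly bounded from $L^2$ to $L^6$, so we may assume $\hat\phi\in C_c^\infty$. Now $H_n(s)$ is $E_n(s)\phi$ acted on by the multiplier $(|\xi_n+\eta|/3\xi_n)^{1/6}$. Hence the convergence holds in $L^2_y\cap L^\infty_y$ for each $s$. For large $n$, van der Corput's lemma gives $\|H_n(s)\|_\infty\lesssim_\phi(1+|s|)^{-1/2}$, and so $\|H_n(s)\|_6^6\lesssim_\phi(1+|s|)^{-2}$. Dominated convergence finishes the proof.
\end{proof}

\subsection{Extraction of one bubble}
The next lemma is known; see \cite{FS,KPV00,Shao} for refined Airy--Strichartz inequalities. To keep the paper self-contained we include a proof. It combines the usual Whitney decomposition with Hedberg's maximal function argument \cite{Hedberg}.

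\begin{lemma}[One bubble]\label{L:bubble}
Let $f_n$ be real and bounded in $L^2$, with $\|e^{-t\partial_x^3}f_n\|_{X(\R)}\gtrsim1$. After passing to a subsequence and applying an element of $G$ to each $f_n$, there are a frame and numbers $s_n\in\R$ such that
$$
E_n(s_n)\bigl[\sigma e^{-i\xi_nx}f_n\bigr]\wto\phi\ne0\quad\text{weakly in }L^2 .
$$
\end{lemma}

\begin{proof}
Changing $f_n$ by $o(1)$ in $L^2$, we may assume that $\hat f_n$ has compact support. We drop the index $n$ until the last paragraph. For $\tau\subset[0,\infty)$ put
$$
h_\tau(t,x):=\int_\tau e^{ix\eta+it\eta^3}\eta^{1/6}\hat f(\eta)\,d\eta .
$$
As $f$ is real, \eqref{interp} gives $\||h_{[0,\infty)}|^2\|_{L^3_{t,x}}\gtrsim1$.

Off the diagonal, $[0,\infty)^2$ is the disjoint union of the squares $\tau\times\tau'$, where $\tau,\tau'$ are non-adjacent dyadic intervals of equal length with adjacent parents. Each $\tau$ has at most three partners $\tau'$, and $\dist(\tau,\tau')\sim|\tau|$. On this set the map $(\xi,\eta)\mapsto(\xi-\eta,\xi^3-\eta^3)$ is injective, with Jacobian $3|\xi^2-\eta^2|$. Write $g=|\hat f|^{3/2}$ and $b_\tau=|\tau|^{-1/4}\int_\tau g$. For any family $\mathcal Q$ of our squares, the Hausdorff--Young inequality gives
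\begin{equation}\label{HY}
\Bigl\|\sum_{\mathcal Q}h_\tau\overline{h_{\tau'}}\Bigr\|_{L^3_{t,x}}^{3/2}
\lesssim\sum_{\mathcal Q}\iint_{\tau\times\tau'}\frac{(\xi\eta)^{1/4}g(\xi)g(\eta)}{|\xi^2-\eta^2|^{1/2}}\,d\xi\,d\eta
\lesssim\sum_{\mathcal Q}b_\tau b_{\tau'} .
\end{equation}
Let $g^*$ be the Hardy--Littlewood maximal function of $g$, and note that $\|g\|_{4/3}\lesssim1$. For any $\delta>0$,
\begin{equation}\label{hedberg}
\sum_{b_\tau\le\delta}b_\tau^2\lesssim\int g(\eta)\sum_{\tau\ni\eta}\min\bigl\{|\tau|^{1/2}g^*(\eta),\,\delta|\tau|^{-1/4}\bigr\}\,d\eta
\lesssim\delta^{2/3}\int g\,(g^*)^{1/3}\lesssim\delta^{2/3}.
\end{equation}
H\"older's inequality gives $b_\tau\lesssim1$, so \eqref{hedberg} also shows that $\sum_\tau b_\tau^2\lesssim1$. Fix $\delta$ small. By \eqref{HY} and \eqref{hedberg}, the squares with $b_\tau,b_{\tau'}\le\delta$ contribute less than half of $\||h_{[0,\infty)}|^2\|_3$. Only $O(\delta^{-2})$ squares remain, so one of them has $\|h_\tau\overline{h_{\tau'}}\|_3\gtrsim1$.

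Dilate $f$ so that $\tau=[k,k+1)$ with $k\ge0$ an integer. On $\tau\times\tau'$ we then have $|\xi-\eta|\sim1$ and $\xi+\eta\sim k+1$. Plancherel's theorem, with the same change of variables, gives $\|h_\tau\overline{h_{\tau'}}\|_2^2\lesssim(k+1)^{-1/3}$. Cauchy--Schwarz gives $\|h_{\tau'}\|_\infty\lesssim(k+1)^{1/6}$. Therefore
$$
1\lesssim\|h_\tau\overline{h_{\tau'}}\|_3^3\lesssim(k+1)^{-1/6}\|h_\tau\|_\infty .
$$

We have found $k_n,t_n,x_n$ such that
$$
\Bigl|\int_{k_n}^{k_n+1}\Bigl(\frac\eta{k_n+1}\Bigr)^{1/6}e^{ix_n\eta+it_n\eta^3}\hat f_n(\eta)\,d\eta\Bigr|\gtrsim1 .
$$
Along a subsequence, either $k_n$ is constant and we take $\xi_n=0$, or $k_n\to\infty$ and we take $\xi_n=k_n$. Translate $f_n$ so that $x_n=-3\xi_n^2t_n$, and set $s_n=a_nt_n$. Up to a phase, the integral is now the pairing of $E_n(s_n)[e^{-i\xi_nx}f_n]$ with a strongly convergent sequence in $L^2$. Hence every weak limit point is nonzero.
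\end{proof}

\section{Stability theory}\label{S:stab}

We need stability only for exact solutions. It is important that the perturbation $h$ below need not be small in $L^2$. The proof is the usual one.

\begin{lemma}[Stability]\label{L:stab}
For each $K$ there is $\eps_0(K)>0$ with the following property. Let $w$ be a solution on an interval $J$ that contains $t_0$ as an endpoint, with $\|w\|_{X(J)}\le K$. Let $h\in L^2$ be real, with
$$
\eps:=\|e^{-(t-t_0)\partial_x^3}h\|_{X(J)}\le\eps_0(K).
$$
Then the solution with $u(t_0)=w(t_0)+h$ exists on $J$, and
$$
\|u-w\|_{X(J)}\lesssim_K\eps,\qquad\|u-w\|_{L^\infty_tL^2_x(J\times\R)}\lesssim_K\|h\|_2 .
$$
\end{lemma}

\begin{proof}
By reflection we may take $t_0=\min J$. Let $\delta$ be a small absolute constant. By \eqref{divide}, split $J$ into consecutive intervals $J_1,\dots,J_\ell$, with $\ell\lesssim_K1$ and $\|w\|_{X(J_j)}\le\delta$. For $T\in J$ in the lifespan of $u$, put $A_j=\|u-w\|_{X(J_j\cap[t_0,T])}$. As long as every $A_j\le\delta$, Lemma~\ref{L:airy} and H\"older's inequality give
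$$
A_j\le\eps+C\delta^4\sum_{k\le j}A_k\le\eps+\tfrac12\sum_{k\le j}A_k,\qquad\text{whence}\qquad A_j\le2^j\eps .
$$
If $2^\ell\eps_0<\delta$, then by continuity this bound holds for every such $T$. Theorem~\ref{T:local} now shows that $u$ exists on all of $J$. Finally, $\|u^5-w^5\|_{Y(J)}\lesssim_K\eps\lesssim\|h\|_2$, so Lemma~\ref{L:airy} gives the $L^2$ bound.
\end{proof}

In particular, solutions depend continuously on their data in $C(J;L^2)$, for any compact subinterval $J$ of the lifespan.

\section{Weak limits: finding NLS inside gKdV}\label{S:weak}

Throughout this section we fix a frame and a compact interval $J$. A \emph{box} is a set $B=J\times[-R,R]$ in the $(s,y)$ plane. Norms on $B$ are taken with respect to $ds\,dy$.

\begin{proposition}[Weak continuity]\label{P:weak}
Let $u_n$ be solutions of \eqref{gkdv} on $J/a_n$ with $M(u_n)+\|u_n\|_{X(J/a_n)}\lesssim1$. Suppose that their envelopes satisfy $U_n(\alpha)\wto\phi$ in $L^2$ for some $\alpha\in J$. Then the solution $V$ of the limit equation with $V(\alpha)=\phi$ exists on $J$, and $U_n(s)\wto V(s)$ in $L^2$ for every $s\in J$.
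\end{proposition}

The proof rests on a compactness lemma. We prove it for free waves by local smoothing. We then pass to forced waves by approximating them with piecewise free ones, a device familiar from the theory of $U^p$ and $V^p$ spaces \cite{HHK}.

\begin{lemma}[Local compactness]\label{L:compact}
Let $z_n$ be real solutions of $(\partial_t+\partial_x^3)z_n=\partial_xF_n$ on $J/a_n$, with $\|z_n\|_{L^\infty_tL^2_x}+\|F_n\|_{Y(J/a_n)}\lesssim1$. If their envelopes converge weakly in $L^2(J\times\R)$ to $W$, then
$$
z_n-\Re(e^{i\theta_n}W)\to0\quad\text{in }L^2(B)\text{ for every box }B.
$$
\end{lemma}

\begin{proof}
\emph{Step 1: free waves.} Let $f_n$ be real, with $\sigma e^{-i\xi_nx}f_n\wto\phi$ in $L^2$. We claim that
\begin{equation}\label{freecompact}
e^{-t\partial_x^3}f_n-\Re\bigl(e^{i\theta_n}E(s)\phi\bigr)\to0\quad\text{in }L^2(B).
\end{equation}
Subtracting $\Re(e^{i\xi_nx}\phi)$ from $f_n$ and using \eqref{conj}, we reduce to the case $\phi=0$. Write
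$$
e^{-t\partial_x^3}f_n=\frac1{\sqrt{2\pi}}\int e^{iy\eta+is\omega_n(\eta)}\hat f_n(\eta)\,d\eta,\qquad\omega_n(\eta):=\frac{\eta^3-3\xi_n^2\eta}{a_n},
$$
and fix $\rho\ge1$. The set $\{\eta:||\eta|-\xi_n|>\rho\}$ consists of at most three intervals, on each of which $|\omega_n'|\ge\rho$. By Plancherel's theorem in $s$, this set contributes $O(\rho^{-1/2})$ in $L^\infty_yL^2_s$.

For large $n$, the other frequencies contribute $\Re(e^{i\theta_n}E_n(s)\Pi[\sigma e^{-i\xi_nx}f_n])$, where $\Pi$ is the Fourier projection onto $[-\rho,\rho]$. This is bounded by $C\rho^{1/2}$. By weak convergence it tends to zero at each point $(s,y)$, and hence in $L^2(B)$. Letting $\rho\to\infty$ proves \eqref{freecompact}.

\emph{Step 2: forced waves.} Fix $\delta>0$. By \eqref{divide} and Lemma~\ref{L:airy}, we can split $J$ into intervals $J_{n,1},\dots,J_{n,\ell}$, with $\ell$ independent of $n$, so that
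$$
\|z_n(t)-e^{-t\partial_x^3}f_{n,k}\|_2\lesssim\delta\quad\text{whenever }a_nt\in J_{n,k}.
$$
Here the $f_{n,k}$ are real and bounded in $L^2$. Pass to a subsequence along which the endpoints of $J_{n,k}$ converge to those of an interval $J_k$, and $\sigma e^{-i\xi_nx}f_{n,k}\wto\phi_k$. Put $W'=\sum_k1_{J_k}(s)E(s)\phi_k$. By \eqref{freecompact},
$$
\limsup_{n\to\infty}\|z_n-\Re(e^{i\theta_n}W')\|_{L^2(B)}\lesssim\delta .
$$
The envelopes of these differences converge weakly to $W-W'$, so $\|W-W'\|_{L^2(B)}\lesssim\delta$. Thus the displayed bound also holds with $W$ in place of $W'$. The argument applies to every subsequence and every $\delta$, and this proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:weak}]
It suffices to prove the conclusion along a subsequence of any given subsequence. So we may assume that $U_n\wto U$ in $L^2(J\times\R)$. Fix a box $B$.

Let $\chi\in C_c^\infty(-\frac1{30},\frac1{30})$ be real and even, with $\chi=1$ near $0$. Write $u_n=u_n^\lo+u_n^\hi$, where $u_n^\lo=\chi(D/a_n)u_n$. The operators $\chi(D/a_n)$ are convolutions with kernels bounded in $L^1_x$, so they are uniformly bounded on $X$ and $Y$. By Mikhlin's theorem and Lemma~\ref{L:airy},
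\begin{equation}\label{hi}
\|u_n^\hi\|_{L^6_{s,y}(J\times\R)}=a_n^{1/6}\|u_n^\hi\|_{L^6_{t,x}}\lesssim\|D^{1/6}u_n\|_{L^6_{t,x}}\lesssim1 .
\end{equation}

\emph{The stationary frame.} Here $u_n^\lo$ is bounded in $L^\infty$ by Bernstein's inequality, so $u_n$ is bounded in $L^6(B)$. Lemma~\ref{L:compact} gives $u_n\to U$ in $L^2(B)$, and hence $u_n^5\to U^5$ in $L^1(B)$. As $B$ is arbitrary, Fatou's lemma gives $U\in X(J)$.

\emph{The oscillatory frame.} In terms of the envelope, \eqref{gkdv} reads
\begin{equation}\label{envelope}
\Bigl(\partial_s+i\partial_y^2+\frac{\partial_y^3}{3\xi_n}\Bigr)U_n=\frac{2\mu}3\Bigl(i+\frac{\partial_y}{\xi_n}\Bigr)\bigl(e^{-i\theta_n}u_n^5\bigr).
\end{equation}
The envelopes of $u_n^\lo$ have frequencies in $\{|\eta+\xi_n|\le\xi_n/10\}$, so they tend weakly to zero. Hence those of $u_n^\hi$ tend weakly to $U$, and $U\in L^6(J\times\R)$ by \eqref{hi}. For fixed $x$, the condition $|y|\le R$ confines $t$ to an interval of length $2R/(3\xi_n^2)$. By Cauchy--Schwarz in $t$,
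$$
\|u_n^\lo\|_{L^5(B)}^5\le3\xi_n\Bigl(\frac{2R}{3\xi_n^2}\Bigr)^{1/2}\|u_n^\lo\|_{X(J/a_n)}^5\lesssim R^{1/2}.
$$
Apply Lemma~\ref{L:compact} to $u_n^\lo$ and to $u_n^\hi$, and interpolate with these bounds. We obtain
$$
u_n^\lo\to0\ \text{ in }L^{24/5}(B),\qquad u_n^\hi-\Re(e^{i\theta_n}U)\to0\ \text{ in }L^5(B).
$$
Each mixed term in $(u_n^\lo+u_n^\hi)^5$ contains a factor $u_n^\lo$ and a factor $u_n^\hi$. Since $\frac16+4\cdot\frac5{24}=1$, H\"older's inequality and \eqref{hi} show that these terms tend to zero in $L^1(B)$. Thus
\begin{equation}\label{quintic}
u_n^5-(u_n^\lo)^5-\bigl[\Re(e^{i\theta_n}U)\bigr]^5\to0\quad\text{in }L^1(B).
\end{equation}

Let $\psi\in C_c^\infty(\R)$. At each time, $e^{-i\theta_n}(u_n^\lo)^5$ has frequencies in $\{|\eta|\ge\xi_n/2\}$, and its $L^2_y$ norm is $O(\xi_n^2)$ by Bernstein's inequality. Since $\hat\psi$ decays rapidly, its pairing with $\psi$ tends to zero uniformly in $s$. Next, $e^{-i\theta_n}[\Re(e^{i\theta_n}U)]^5$ equals $\frac{10}{32}|U|^4U$ plus terms of the form $e^{ij\theta_n}F$, with $j\ne0$ and $F\in L^1(B)$ fixed. So \eqref{quintic} and the Riemann--Lebesgue lemma give, for every interval $J'\subset J$,
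$$
\int_{J'}\!\int e^{-i\theta_n}u_n^5\,\psi\,dy\,ds\to\frac5{16}\int_{J'}\!\int|U|^4U\,\psi\,dy\,ds .
$$
The same holds with $\psi'$ in place of $\psi$. Tested in this way, \eqref{envelope} therefore converges to $(\partial_s+i\partial_y^2)U=\frac5{24}i\mu|U|^4U$, which is \eqref{nls}.

\emph{Conclusion, in both frames.} Pair the equation for $U_n$ with $\psi(y)$ and integrate from $\alpha$ to $s$. We have shown that all the integrals converge. Hence $U_n(s)$ converges weakly in $L^2$ for every $s\in J$. By dominated convergence, the limit is a representative of $U$. It is weakly continuous, it equals $\phi$ at $s=\alpha$, and it solves the limit equation in the sense of distributions.

Since $U\in Z(J)$, the linear estimates show that the right-hand side of Duhamel's formula for $U$ lies in $C(J;L^2)$. Its difference with $U$ is a weakly continuous $L^2$ solution of the free equation that vanishes at $s=\alpha$, and so it is zero. Thus $U$ is a solution in the uniqueness class, and $U=V$.
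\end{proof}

\section{Reduction to almost periodic solutions}\label{S:reduct}

From now on we assume $M_c<\infty$ and (H). Let $\cK$ be the set of real $f\in L^2$ with $M(f)=M_c$ whose maximal solution blows up in both directions. This set is invariant under $G$, under reflection, and under the flow.

\begin{proposition}[Palais--Smale condition]\label{P:PS}
Let $u_n$ be maximal solutions with lifespans $I_n\ni0$, such that
$$
\limsup_{n\to\infty}M(u_n)\le M_c,\qquad S_{[0,\sup I_n)}(u_n)\to\infty,\qquad S_{(\inf I_n,0]}(u_n)\to\infty .
$$
Then there are $g_n\in G$ such that a subsequence of $g_nu_n(0)$ converges in $L^2$ to an element of $\cK$.
\end{proposition}

We first isolate the step in which the bubble is subtracted.

\begin{lemma}[Removing a bubble]\label{L:remove}
For each $m>0$ there is $\eps(m)>0$ with the following property. Fix a frame and $\alpha\in\R$. Let $u_n$ be maximal solutions, defined at time $\alpha/a_n$, with $\limsup M(u_n)\le M_c$. Suppose that for some $s_n\in\R$,
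$$
E_n(s_n-\alpha)U_n(\alpha)\wto\phi,\qquad M(\phi)=m .
$$
Then $m\le\sigma M_c$. Suppose in addition that $J$ is a closed interval, possibly unbounded, with endpoint $\alpha$, and that
$$
\limsup_{n\to\infty}\|E(\cdot)\phi\|_{Z(J-s_n)}\le\eps(m).
$$
Then $u_n$ exists on $J/a_n$ for large $n$, and $\limsup\|u_n\|_{X(J/a_n)}<\infty$.
\end{lemma}

\begin{proof}
By \eqref{conj}, $b_n:=\Re\bigl(e^{i\theta_n}E_n(s-s_n)\phi\bigr)$ is a real solution of the Airy equation. Evaluating its mass at $s=s_n$ gives $M(b_n)\to m/\sigma$. At $s=\alpha$ we have
$$
\int u_nb_n\,dx=\sigma^{-1}\Re\bigl\langle E_n(s_n-\alpha)U_n(\alpha),\phi\bigr\rangle\to m/\sigma .
$$
Hence $r_n:=(u_n-b_n)(\alpha/a_n)$ satisfies $M(r_n)=M(u_n)-m/\sigma+o(1)$. This shows that $m\le\sigma M_c$, and that $M(r_n)\le M_c-m/4$ for large $n$. The solution $w_n$ with $w_n(\alpha/a_n)=r_n$ is then global, with
$$
\|w_n\|_{X(\R)}\le K:=L(M_c-m/4)^{1/5}<\infty .
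$$
By Lemma~\ref{L:free} and translation invariance, $\limsup\|b_n\|_{X(J/a_n)}\lesssim m^{1/5}\eps(m)^{3/5}$. Choose $\eps(m)$ so that this bound is less than $\eps_0(K)$, and apply Lemma~\ref{L:stab} with $w=w_n$ and $h=b_n(\alpha/a_n)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:PS}]
\emph{Step 1: a bubble at time zero.} Lemma~\ref{L:stab} with $w=0$ shows that $\|e^{-t\partial_x^3}u_n(0)\|_{X(\R)}\gtrsim1$ for large $n$. We apply Lemma~\ref{L:bubble}, noting that symmetries preserve our hypotheses. This gives a frame and a subsequence with
$$
E_n(s_n)U_n(0)\wto\phi\ne0,\qquad s_n\to s_*\in[-\infty,\infty].
$$
If $s_*=-\infty$, then $\|E(\cdot)\phi\|_{Z([-s_n,\infty))}\to0$. Lemma~\ref{L:remove} with $J=[0,\infty)$ then bounds $u_n$ forward in time, contrary to hypothesis. The choice $J=(-\infty,0]$ excludes $s_*=+\infty$ in the same way. So $s_*$ is finite, and
$$
U_n(0)\wto V_0:=E(-s_*)\phi,\qquad0<m:=M(V_0)\le\sigma M_c .
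$$
Let $V$ be the maximal solution of the limit equation with $V(0)=V_0$.

\emph{Step 2: $V$ has infinite $Z$ norm in both time directions.} Suppose that its forward norm is finite; the backward case is identical. Then $V$ exists on $[0,\infty)$. Given $\delta>0$, choose $0=T_0<T_1<\dots<T_\ell=\infty$ so that $\|V\|_{Z(J_k)}\le\delta$ on each closed interval $J_k$ from $T_k$ to $T_{k+1}$. If $\delta$ is small, Duhamel's formula gives
\begin{equation}\label{smallfree}
\|E(\cdot)V(T_k)\|_{Z(J_k-T_k)}\le\delta+C\delta^5\le\eps(m).
\end{equation}
Note also that $M(V(T_k))=m$ for every $k<\ell$.

Suppose that $u_n$ exists up to time $T_k/a_n$ for large $n$ and that $U_n(T_k)\wto V(T_k)$, as is the case for $k=0$. By \eqref{smallfree}, Lemma~\ref{L:remove} applies with $\alpha=s_n=T_k$. It shows that, for large $n$, $u_n$ exists on $J_k/a_n$ and is uniformly bounded in $X(J_k/a_n)$. If $T_{k+1}<\infty$, Proposition~\ref{P:weak} then gives $U_n(T_{k+1})\wto V(T_{k+1})$, and we can repeat the argument. After $\ell$ steps we find that $\limsup S_{[0,\infty)}(u_n)<\infty$, a contradiction.

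\emph{Step 3: strong convergence.} In the oscillatory frame, $V$ would solve \eqref{nls} with $M(V)\le2M_c$, and Step~2 would contradict (H). So the frame is stationary, $u_n(0)\wto V_0$, and $V$ is a solution of \eqref{gkdv} that blows up in both directions. The definition of $M_c$ forces $M(V_0)\ge M_c\ge\limsup M(u_n)$. Therefore $M(V_0)=M_c$, the convergence is strong, and $V_0\in\cK$.
\end{proof}

For $f\in L^2\setminus\{0\}$, let $N(f)$ be the unique $N>0$ such that
$$
\int\frac{N^2}{N^2+\xi^2}\,|\hat f(\xi)|^2\,d\xi=\tfrac12M(f).
$$
The left-hand side is strictly increasing in $N$, so $N(f)$ is continuous in $f$. It is unchanged by translation and reflection, and dilation by $\lambda$ divides it by $\lambda$. Every element of $\cK$ is thus the image under some $g\in G$ of an element of
$$
\cK_0:=\Bigl\{f\in\cK:\ N(f)=1,\ \int_{-\infty}^0f^2\,dx=\tfrac12M_c\Bigr\}.
$$

\begin{proof}[Proof of Theorem~\ref{T:reduct}]
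Since $L(M_c+\frac1n)=\infty$, there is a solution $u_n$ of mass at most $M_c+\frac1n$ with $S_J(u_n)\ge2n$ on some compact interval $J$. The quantity $S_J$ is subadditive in $J$ and continuous in its endpoints. So after a time translation, the forward and backward sizes of $u_n$ are both at least $n$. By Proposition~\ref{P:PS}, $\cK$ is not empty.

Next we show that $\cK_0$ is compact. Given $f_n\in\cK_0$, Proposition~\ref{P:PS} provides a subsequence with $g_nf_n\to f\in\cK$. The dilation parameters of $g_n$ equal $1/N(g_nf_n)$, so they converge in $(0,\infty)$. The translation parameters are medians of the densities $|g_nf_n|^2$. These densities converge in $L^1$, so their medians stay bounded. Along a further subsequence $g_n$ converges in $G$, and then $f_n$ converges to an element of $\cK_0$.

Now let $u$ be any maximal solution with data in $\cK$. Each $u(t)$ is obtained from an element of $\cK_0$ by a translation and a dilation by $1/N(u(t))$. The elements of a compact subset of $L^2$ have uniformly small tails in both space and frequency. Hence $u$ is almost periodic, with $N(t)=N(u(t))$.
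\end{proof}

\section{The three scenarios}\label{S:three}

The proof in \cite{KKSV} adapts a combinatorial argument from \cite{KTV}. We use instead the point-picking argument that separates type~I from type~II singularities in geometric flows \cite{Hamilton}; see also \cite{PQS}. A maximization of the same form is used for \eqref{gkdv} in \cite{ZLL}.

Call a maximal solution \emph{critical} if it takes values in $\cK$. Write $I_u$ for its lifespan and $N_u(t):=N(u(t))$, which is continuous in $t$. We have just seen that every critical solution has the properties listed in Theorem~\ref{T:reduct}. Compactness of $\cK_0$, continuous dependence, and scaling give two further facts.
\begin{itemize}
\item[(a)] There is $c>0$ such that $N_u(t)^3\dist(t,\partial I_u)\ge c$ for all critical $u$ and all $t\in I_u$. (The distance is $\infty$ when $I_u=\R$.) Indeed, the solutions with data in $\cK_0$ share an interval of existence $[-c,c]$.
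\item[(b)] Let $u_n$ be critical, with $N_{u_n}(t_*)\sim1$ at a fixed time $t_*$. After spatial translations, a subsequence of $u_n(t_*)$ converges to $w(t_*)$ for some critical $w$. Each $t\in I_w$ then lies in $I_{u_n}$ for large $n$, and $N_{u_n}(t)\to N_w(t)$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{T:three}]
In Definition~\ref{D:ap}, $N(t)$ may be replaced by any comparable function. So it suffices to obtain each scenario up to constants. Fix a critical solution $u$ and let
$$
A:=\sup_{t\in I_u}N_u(t)^3\dist(t,\partial I_u).
$$

\emph{Case 1: $A=\infty$.} Choose compact intervals $J_n\subset I_u$ such that
$$
A_n:=\max_{t\in J_n}N_u(t)^3\dist(t,\partial J_n)\to\infty,
$$
and let $t_n$ attain the maximum. Then $N_u(t)^3\le2N_u(t_n)^3$ whenever $|t-t_n|\le\frac12\dist(t_n,\partial J_n)$. With $\lambda_n=1/N_u(t_n)$, the critical solutions
$$
u_n(t,x):=\lambda_n^{1/2}u(t_n+\lambda_n^3t,\lambda_nx)
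$$
therefore satisfy $N_{u_n}(0)=1$, and $N_{u_n}(t)^3\le2$ for $|t|\le A_n/2$. By (b) there is a critical $w$ with $N_w^3\le2$ on $I_w$. By (a), $I_w=\R$.

If $\liminf N_w(t)=0$ at both $+\infty$ and $-\infty$, then $w$ is a double cascade. Otherwise, after a reflection, $\liminf_{t\to+\infty}N_w(t)>0$. Apply (b) to the translates $w(\cdot+n)$. The limit is a critical solution with $N\sim1$ throughout its lifespan. It is global by (a), and so it is soliton-like.

\emph{Case 2: $A<\infty$.} Now $I_u$ has a finite endpoint. After a reflection and a time translation, we may assume that $\inf I_u=0$. By (a), for all small $t>0$,
\begin{equation}\label{typeI}
c\le t\,N_u(t)^3\le A .
\end{equation}
These bounds are invariant under scaling. Apply (b) at $t_*=1$ to $\lambda_n^{1/2}u(\lambda_n^3t,\lambda_nx)$, where $\lambda_n\to0$. The limit $w$ is critical, has $I_w\subset(0,\infty)$, and obeys \eqref{typeI} on all of $I_w$. By (a), $\dist(t,\partial I_w)\ge ct/A$ for $t\in I_w$, so $I_w$ has no endpoint in $(0,\infty)$. Thus $I_w=(0,\infty)$ and $N_w(t)\sim t^{-1/3}$, and $w$ is self-similar.
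\end{proof}

\end{document}
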